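\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Wi}{\mathcal W}
\newcommand{\MM}{\mathbf M}
\newcommand{\QV}{\mathfrak M}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\title{Deligne's associator and Hitchin's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Hitchin's equations on a punctured sphere, in any rank and for small parabolic weights and Higgs fields, in terms of the generating series of single-valued polylogarithms. For three punctures this expresses Hitchin's hyperk\"ahler metric through Deligne's associator. Its $k$-th Taylor coefficient in the weights is a combination of single-valued multiple zeta values of weight $k$, and these coefficients generate the algebra of all single-valued multiple zeta values. Both statements lift to motivic periods.
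\end{abstract}
\maketitle

\section{Introduction}

This paper shows that single-valued multiple zeta values are the structure constants of a family of Ricci-flat metrics. These numbers, introduced by Brown \cite{Br}, are the coefficients of Deligne's associator
\begin{equation}\label{Wlow}
W(e_0,e_1)=\sum_w \zeta_{\sv}(w)\,w=1+2\zeta(3)\big([e_1,[e_1,e_0]]+[e_0,[e_0,e_1]]\big)+\ldots,
\end{equation}
the value at $1$ of the generating series $\Lo(z)$ of single-valued multiple polylogarithms. They are known to compute several kinds of integrals:
\begin{enumerate}
\item Feynman periods built from graphical functions \cite{Sch},
\item closed string amplitudes in genus zero \cite{St,BD},
\item canonical integrals of graphs \cite{Po}.
\end{enumerate}
Here they arise from a non-linear partial differential equation, namely Hitchin's equation \cite{Hi}
\begin{equation}\label{hitchin}
F_h+[\Phi,\Phi^{\dagger_h}]=0
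\end{equation}
for a Hermitian metric $h$ on a Higgs bundle $(E,\Phi)$. Its solutions define the non-abelian Hodge correspondence, and give the moduli space of Higgs bundles a hyperk\"ahler metric.

\subsection{Contents}
Let $S=\{z_0,\ldots,z_n\}\subset\Pro^1(\C)$, with $n\geq2$. Fix a rank $r$ and generic parabolic weights $\alpha$ along $S$. These data define a Nakajima quiver variety $\QV$, whose points are represented by collections of matrices $p=(u,v)$. Such a point gives flags and a Higgs field $\Phi$ on the trivial bundle. Let $f_t(p)$ be the parabolic Higgs bundle with these flags, weights $t\alpha$ and Higgs field $t\Phi$, and let $\omega^H$ be the K\"ahler form of Hitchin's metric. The definitions are recalled in \S\ref{sec2}.

Let $\Lo(z)$ be the generating series of single-valued hyperlogarithms on $\Pro^1\setminus S$, and $W_i$ its regularized value at $z_i$. We look for matrix series $x(\lambda)=u+O(\lambda)$ and $y(\lambda)=\lambda^{-1}v+O(1)$ on the unit disc such that
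\begin{equation}\label{main}
y(-1/\overline\lambda)^\dagger=W_i(tA)\,x(\lambda)\qquad\text{for }|\lambda|=1
\end{equation}
on the first edge of the $i$-th leg of the quiver. On the other edges $W_i$ is replaced by $1$. Here $A=(A_1,\ldots,A_n)$, and $A_i$ is the product $xy$ on the first edge of the $i$-th leg.

\begin{thm}\label{thmA}
Let $U\subset\QV$ be open and relatively compact, and let $t>0$ be small enough. Then \eqref{main} is solved by a convergent iteration. Choose the representative $p$ of a point of $U$ as in \S\ref{level}. Then:
\begin{enumerate}
\item the solution of \eqref{hitchin} for $f_t(p)$ is $h=G(z,0)^\dagger G(z,0)$, where $G$ is the Birkhoff factor of $\Lo(z)$ evaluated at $tA(\lambda)$;
\item the corresponding flat connection is the Fuchsian system with residues $tA_i(1)$;
\item $f_t^*\omega^H$ is the constant term in $\lambda$ of $\frac{\ii t}{2}\sum\tr(dx\wedge dy)$.
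\end{enumerate}
\end{thm}

Write $t^{-1}f_t^*\omega^H=\sum_{k\geq0}t^k\omega_k$. The form $\omega_0$ is the K\"ahler form of $\QV$.

\begin{thm}\label{thmB}
Let $S=\{0,1,\infty\}$. In every rank, $\omega_k$ is a linear combination of algebraic $2$-forms on $\QV$ whose coefficients are single-valued multiple zeta values of weight $k$. It is the period of a form $\omega_k^\mm$ with coefficients in the weight $k$ part of Brown's algebra $\Ho^{\sv}$ of single-valued motivic multiple zeta values.
\end{thm}

For general $S$ the coefficients are values of single-valued hyperlogarithms (\S\ref{coeffs}). For three punctures one gets $\omega_1=\omega_2=\omega_4=0$, and more precisely
\begin{equation}\label{zeta3}
t^{-1}f_t^*\omega^H=\omega_0+t^3\,\zeta(3)\,\frac{\ii}{2}\,\partial\db\,\CT\tr\big([A_1(\lambda),A_2(\lambda)]^2\big)+O(t^5).
\end{equation}
Here $\CT$ is the constant term in $\lambda$, and the $A_i$ are taken at $t=0$.

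No smaller algebra of coefficients would suffice. Put $\mathbf k=\overline\Q\cap\R$.

\begin{thm}\label{thmC}
Evaluate the forms $\omega^\mm_k$ on pairs of tangent vectors defined over $\mathbf k$, for all $k$, all ranks and all generic rational weights. The resulting elements generate the algebra $\Ho^{\sv}\otimes\mathbf k$. Consequently the Taylor coefficients of Hitchin's metrics on $\Pro^1\setminus\{0,1,\infty\}$ and the single-valued multiple zeta values generate the same $\mathbf k$-subalgebra of $\R$.
\end{thm}

\subsection{Earlier work}
Simpson \cite{Si2} proposed to compute the Taylor series of the non-abelian Hodge correspondence from the Hodge filtration and the real structure alone. Heller, Heller and Traizet \cite{HHT} constructed twistor lines for small weights, in rank two with four punctures, by loop group methods and the implicit function theorem. They expanded the metric in multiple polylogarithms, and our approach owes its starting point to theirs. In rank two, the convergence to the quiver metric was proved by Heller, Heller and Meneses \cite{HHM} and by Fredrickson and Yae \cite{FY}. The paper \cite{HHM} also gives a convergent expansion in multiple polylogarithms of weight at most $k+1$ in order $k$. Arbitrary rank is treated in \cite{Un}.

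We therefore claim no priority for the limit $\omega_0$ or for the existence of a convergent expansion. What is new, to our knowledge, is the closed equation \eqref{main}, the single-valuedness and exact weight of the coefficients, their motivic lift, and Theorem \ref{thmC}.

Several other ideas are borrowed. Harmonic maps are obtained from loop group factorizations as in \cite{DPW}. The local model at a puncture is Nahm's equation, as in Kronheimer's work on coadjoint orbits \cite{Kr2}. Goncharov \cite{Go} encoded the real Hodge structure on a fundamental group by a Hamiltonian. Describing a metric by a symplectic jump in the twistor parameter is the method of \cite{GMN}, where the Higgs field is large rather than small.

Our results have definite limits. They concern genus zero, nilpotent residues, and small weights and Higgs fields. They prove nothing about the transcendence of the numbers $\zeta_{\sv}(w)$.

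Sections \ref{sec2} and \ref{sec3} are reminders. Equation \eqref{main} is solved in \S\ref{sec4}, and Theorem \ref{thmA} is proved in \S\ref{sec5}. Motives first appear in \S\ref{sec6}, which proves Theorem \ref{thmB}. Section \ref{sec7} contains the proof of Theorem \ref{thmC} and some examples.

\subsubsection{Conventions}
We write $\ii=\sqrt{-1}$, and $\dagger$ for the conjugate transpose of a matrix. Tensor products are over $\Q$.

\section{Generalities on quiver varieties and Higgs bundles}\label{sec2}

\subsection{Parabolic data}
For $0\leq i\leq n$ fix integers and real numbers
$$r=r_{i0}>r_{i1}>\cdots>r_{il_i}>r_{i,l_i+1}=0,\qquad \alpha_{i0}<\cdots<\alpha_{il_i}.$$
The weight $\alpha_{ij}$ is counted with multiplicity $r_{ij}-r_{i,j+1}$. We assume that the sum of all the weights is zero. We also assume that they are \emph{generic}: if $0<r'<r$ and one selects $r'$ weights at each point, then the selected weights have non-zero sum. After tensoring with a parabolic line bundle of degree zero, we may suppose that $\alpha_{i0}=0$ for $i\geq1$.

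For $i\geq1$, let $\eta_i$ be the $1$-form on $\Pro^1$ whose only poles are simple ones at $z_i$ and $z_0$, with residues $1$ and $-1$. Choose a local coordinate $\xi_i$ vanishing at $z_i$, for each $i\geq0$.

\subsection{Loops}
Let $\Wi$ be the Banach algebra of absolutely convergent series $\sum_{m\in\mathbb Z}f_m\lambda^m$ on the unit circle, and $\Wi_+$ the subalgebra of series with no negative powers. For a matrix $f$ over $\Wi$ put
$$f^*(\lambda)=f(-1/\overline\lambda)^\dagger=\sum_m(-1)^mf_m^\dagger\lambda^{-m}.$$
This is an antilinear involution which reverses products. We write $[f]_{>0}$ and $[f]_{\leq0}$ for the parts of $f$ with positive and non-positive exponents, and $\CT f=f_0$. We use matrix norms which are submultiplicative and preserved by $*$.

\subsection{The quiver variety}\label{quiver}
Let $\MM$ be the space of collections of linear maps
$$x_{ij}:\C^{r_{ij}}\to\C^{r_{i,j-1}},\qquad y_{ij}:\C^{r_{i,j-1}}\to\C^{r_{ij}}\qquad(0\leq i\leq n,\ 1\leq j\leq l_i).$$
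Maps with $j>l_i$ are zero. The maps with a given $i$ form the \emph{$i$-th leg}. The group $\mathbf G=\GL_r\times\prod_{i,\,j\geq1}\GL_{r_{ij}}$ acts on $\MM$, with maximal compact subgroup $\mathbf K$. It preserves $\Omega=\sum\tr(dx_{ij}\wedge dy_{ij})$. The moment map $\mu$ and the level $\nu$ which we need are
$$\mu(x,y)=\Big(\sum_i x_{i1}y_{i1}\,;\ x_{i,j+1}y_{i,j+1}-y_{ij}x_{ij}\Big),\qquad \nu=\big(-\alpha_{00}\,;\ \alpha_{i,j-1}-\alpha_{ij}\big).$$
Both have total trace zero. Put $A_i=x_{i1}y_{i1}$ for $i\geq1$, and $A_0=-\sum_{i\geq1}A_i$. The equation $\mu=\nu$ says that $A_i=x_{i1}y_{i1}+\alpha_{i0}$ for all $i\geq0$, and that
\begin{equation}\label{leg}
y_{ij}x_{ij}+\alpha_{i,j-1}=x_{i,j+1}y_{i,j+1}+\alpha_{ij}\qquad(1\leq j\leq l_i).
\end{equation}
By descending induction on $j$, it implies that $x_{ij}$ is injective and that $A_i$ is diagonalizable, with eigenvalues the weights at $z_i$.

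The \emph{flat line} through $p=(u,v)\in\MM$ is the loop $(x_p,x_p^*)$, where
$$x_p=u-\lambda v^\dagger,\qquad x_p^*=\lambda^{-1}v+u^\dagger.$$

\begin{lem}\label{inj}
If a flat line satisfies \eqref{leg} on one leg, then the maps $u_j$ on that leg are injective.
\end{lem}
\begin{proof}
The coefficient of $\lambda^{-1}$ in \eqref{leg} is $v_ju_j=u_{j+1}v_{j+1}$. So $v_{j+1}$ maps $\ker u_j$ into $\ker u_{j+1}$. If $\pi_j$ is the orthogonal projection onto $\ker u_j$, it follows that $|v_{j+1}\pi_j|\leq|v_{j+1}^\dagger\pi_{j+1}|$ in the Hilbert--Schmidt norm. The constant term of \eqref{leg} is
$$u_j^\dagger u_j-v_jv_j^\dagger-u_{j+1}u_{j+1}^\dagger+v_{j+1}^\dagger v_{j+1}=\alpha_j-\alpha_{j-1}.$$
Multiply by $\pi_j$, take traces and sum over $j$. This gives $\sum_j(\alpha_j-\alpha_{j-1})\dim\ker u_j\leq0$.
\end{proof}

Let $N=\{p:\mu(x_p,x_p^*)=\nu\}$ and $\QV=N/\mathbf K$. The group $\mathbf K/U(1)$ acts freely on $N$. Otherwise some $p$ would be a non-trivial direct sum, and taking the total trace of $\mu=\nu$ on a summand would contradict genericity.

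We use the following standard facts \cite{HKLR,Na1}. The set $N$ is smooth and $\QV$ is hyperk\"ahler. As a complex manifold, $\QV$ is the quotient by $\mathbf G$ of the open subset $\mathbf GN$ of $\mu^{-1}(0)$. Its holomorphic symplectic form is induced by $\Omega$, and its K\"ahler form $\omega_0$ by $\frac\ii2\partial\db|p|^2$. Evaluating flat lines at $\lambda=1$ gives a diffeomorphism from $\QV$ to the complex symplectic manifold $\QV_1=\mu^{-1}(\nu)/\mathbf G$.

\subsection{Hitchin's metric}\label{hit}
For $p=(u,v)\in\mathbf GN$ put
$$F_{ij}=\mathrm{im}(u_{i1}\cdots u_{ij})\subset\C^r=F_{i0},\qquad\Phi=\sum_{i\geq1}u_{i1}v_{i1}\,\eta_i.$$
The residue of $\Phi$ at $z_i$ maps $F_{ij}$ into $F_{i,j+1}$. Thus $f_t(p)=(\mathcal O^r,F,t\alpha,t\Phi)$ is a strongly parabolic Higgs bundle of parabolic degree zero. It depends holomorphically on $p$.

A Hermitian metric on $\mathcal O^r$ over $\Pro^1\setminus S$ is \emph{adapted} if the following holds at each $z_i$. Take a basis $(b_m)$ of $\C^r$ compatible with the flag, and let $\alpha(m)$ be the weight of $b_m$. Then the Gram matrix of the vectors $|\xi_i|^{-t\alpha(m)}b_m$ and its inverse are $O(|\xi_i|^{-\epsilon})$ for every $\epsilon>0$.

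Suppose that $t\sum|\alpha|<1$, where the sum is over all weights with multiplicity. By genericity, polystable objects with weights $t\alpha$ are stable. We need the following results of Simpson \cite{Si1} and Konno \cite{Ko}; see also \cite{Na2,BB}.

\begin{enumerate}
\item[(H1)] Such a Higgs bundle is stable if and only if \eqref{hitchin} has an adapted solution, and the solution is then unique up to a scalar. Equation \eqref{hitchin} says that $\nabla_\lambda=\lambda^{-1}\Phi+D_h+\lambda\Phi^{\dagger_h}$ is flat for all $\lambda$, where $D_h$ is the Chern connection.
\item[(H2)] The moduli space of stable objects is hyperk\"ahler. The Atiyah--Bott form $\pm\frac1{2\pi\ii}\int\tr(\delta\nabla_\lambda\wedge\delta'\nabla_\lambda)$ equals
$$\varpi^H(\lambda)=\lambda^{-1}\Omega^H-2\ii\,\omega^H+\lambda\overline{\Omega^H}.$$
Here $\Omega^H$ is the canonical holomorphic symplectic form, and $\omega^H$ is the K\"ahler form of the $L^2$ metric up to a constant factor.
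\item[(H3)] The form $\varpi^H(1)$ is the pull-back, by the monodromy of $\nabla_1$, of a holomorphic $2$-form on the smooth character variety with semisimple local monodromies prescribed by $t\alpha$.
\end{enumerate}

The form $\Omega^H$ is, up to sign, the differential of the tautological $1$-form. On the trivial bundle this $1$-form pairs the residues of the Higgs field with the variations of the flags, so it pulls back to $t\sum\tr(v\,du)$; compare \cite{BFGM}. We choose the sign in (H2) so that
\begin{equation}\label{norm}
f_t^*\Omega^H=t\,\Omega,
\end{equation}
and this fixes our normalization of $\omega^H$.

\section{Single-valued hyperlogarithms}\label{sec3}

The construction in this section is Brown's \cite{Br0,Br}; see \cite{VZ} for general $S$. We put it in a form suited to Hermitian matrices.

\subsection{The generating series}
For now $A_1,\ldots,A_n$ are free non-commuting variables, and $A_0=-\sum_{i\geq1}A_i$. Let $\dagger$ be the antilinear anti-automorphism of $\C\langle\!\langle A_1,\ldots,A_n\rangle\!\rangle$ which fixes every $A_i$. When a convergent series $g$ is evaluated on matrices over $\Wi$, one has
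\begin{equation}\label{stardag}
g(A)^*=g^\dagger(A^*).
\end{equation}

Let $L$ be the solution of $dL=L\sum_{i\geq1}A_i\eta_i$ which is asymptotic to $\xi_0^{A_0}$ at $z_0$. Choose paths from $z_0$ to the other $z_i$ such that the associated loops generate the fundamental group. At the end of the $i$-th path,
$$L=Z_i\,\xi_i^{A_i}P_i(\xi_i),$$
where $Z_i$ is constant, $Z_0=1$, and $P_i$ is holomorphic with $P_i(0)=1$.

\begin{defn}
The series $A_i'$ and $W_i$, for $1\leq i\leq n$, are defined by
\begin{equation}\label{defW}
W_i=Z_i^\dagger(A')\,Z_i(A),\qquad A_i'=W_iA_iW_i^{-1}.
\end{equation}
These equations have a unique solution, by induction on the degree. Put $W_0=1$ and $\Lo(z)=L^\dagger(z;A')\,L(z;A)$.
\end{defn}

\begin{lem}\label{lemW}
The series $\Lo$ is single-valued. Near $z_i$, for $0\leq i\leq n$,
\begin{equation}\label{local}
\Lo=P_i^\dagger(A')\,W_i\,|\xi_i|^{2A_i}\,P_i(A).
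\end{equation}
Moreover,
\begin{equation}\label{two}
\sum_{i\geq1}W_iA_iW_i^{-1}=\sum_{i\geq1}A_i,\qquad W_i^\dagger(A')=W_i(A).
\end{equation}
All these series converge when evaluated on sufficiently small elements of a Banach algebra.
\end{lem}
\begin{proof}
The $i$-th loop multiplies $L$ on the left by $M=Z_ie^{2\pi\ii A_i}Z_i^{-1}$. By \eqref{defW}, $M^\dagger(A')M(A)=1$. This relation is stable under products and inverses, so it holds for every loop, and $\Lo$ is single-valued. For the loop around $z_0$ it gives $A_0'=A_0$, where $A_0'=-\sum_{i\geq1}A_i'$. This is the first identity in \eqref{two}. Formula \eqref{local} follows from $A_i'W_i=W_iA_i$.

Apply $\dagger$ to \eqref{defW}, and then substitute $A'$ for $A$. With $V_i=W_i^\dagger(A')$ and $A_i''=(A_i')^\dagger(A')$, we obtain
$$V_i=Z_i^\dagger(A')Z_i(A''),\qquad A_i''=V_i^{-1}A_i'V_i.$$
This system determines $(V,A'')$ by induction on the degree, and $(W,A)$ solves it. Hence $V=W$.

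For convergence, use the Banach algebra of series $\sum c_ww$ with $\sum|c_w|\rho^{|w|}<\infty$. If $\rho$ is small, then $\|\mathrm{ad}A_i\|<1/2$, so the Frobenius recursion for $P_i$ converges in this algebra on a fixed disc. Hence $L$ and $Z_i$ also belong to it. After decreasing $\rho$, equation \eqref{defW} is a fixed point equation for $A'$ on the ball $\|A'-A\|\leq\rho$, with Lipschitz constant $O(\rho)$.
\end{proof}

\subsection{Three punctures}\label{three}
Take $(z_0,z_1,z_2)=(0,1,\infty)$, with local coordinates $z$, $1-z$ and $1/(1-z)$. For $e_0=A_0$ and $e_1=-A_1$ we have
$$\sum A_i\eta_i=e_0\frac{dz}{z}+e_1\frac{dz}{1-z}.$$
Thus $Z_1$ is Drinfeld's associator $Z$. It is real and group-like, so $Z^\dagger=Z(-e_0,-e_1)^{-1}$. Since $A_0'=A_0$, equation \eqref{defW} for $i=1$ is the equation which characterizes Deligne's associator in \cite[\S5]{Br}.

The map $z\mapsto z/(z-1)$ exchanges $\eta_1$ with $\eta_2$ and $\xi_1$ with $\xi_2$. It changes the normalization of $L$ by a left factor $e^{\pm\pi\ii A_0}$, which cancels in $\Lo$. Therefore
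\begin{equation}\label{W12}
W_1=W(A_0,-A_1),\qquad W_2=W(A_0,-A_2).
\end{equation}

\section{Twisting the flat lines}\label{sec4}

Apart from convergence, this section uses only the two identities \eqref{two}.

\subsection{A symplectic transformation}
For $(x,y)$ in a bounded subset of $\MM$ and small real $t$, define $\Theta_t(x,y)$ by
$$x_{i1}\mapsto W_i(tA)\,x_{i1},\qquad y_{i1}\mapsto y_{i1}\,W_i(tA)^{-1},$$
leaving the other maps unchanged. We abbreviate this to $\Theta_t(x,y)=(Wx,yW^{-1})$.

The next observation goes back to Drinfeld \cite{Dr}. Let $\psi_1,\ldots,\psi_n$ be homogeneous non-commutative polynomials of degree $k$ with $\sum[\psi_i,A_i]=0$. Then $\sum A_i\psi_i=\sum\psi_iA_i$ is invariant under cyclic rotation of words. Hence, on tuples of matrices,
\begin{equation}\label{ham}
H_\psi=\frac1{k+1}\sum_i\tr(A_i\psi_i)\quad\text{satisfies}\quad dH_\psi=\sum_i\tr(\psi_i\,dA_i).
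\end{equation}

\begin{lem}\label{symp}
The map $\Theta_t$ preserves $\mu$ and $\Omega$.
\end{lem}
\begin{proof}
The products $y_{i1}x_{i1}$ are unchanged, and so is $\sum_{i\geq1}A_i$ by \eqref{two}. Hence $\mu$ is preserved.

Tuples of series with constant term $1$ form a pro-unipotent group, whose law corresponds to composition of the maps $\Theta$. The first identity in \eqref{two} defines a closed subgroup, with Lie algebra given by $\sum[\psi_i,A_i]=0$. Such a $\psi$ acts by the vector field $\delta x_{i1}=\psi_ix_{i1}$, $\delta y_{i1}=-y_{i1}\psi_i$. Its contraction with $\Omega$ is $\sum\tr(\psi_i\,dA_i)$, which is exact by \eqref{ham}. So $\Theta_t$ is the exponential of a formal Hamiltonian vector field, and $\Theta_t^*\Omega=\Omega$ to all orders in $t$. Both sides are analytic in $t$.
\end{proof}

\subsection{The twisted lines}
Equation \eqref{main} now reads
\begin{equation}\label{eq}
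y^*=Wx,\qquad x\in u+\lambda\Wi_+,\qquad y\in\lambda^{-1}v+\Wi_+.
\end{equation}

\begin{prop}\label{lines}
For $p=(u,v)$ in a bounded set and $|t|$ small, \eqref{eq} has a unique solution $q_t(p)=(x,y)$ within distance $1$ of the flat line. It is real-analytic in $(t,p)$ and $\mathbf K$-equivariant. It satisfies
\begin{equation}\label{real}
\Theta_t(x,y)=(y^*,x^*),\qquad (tA)^*=(tA)',\qquad W_i(tA)^*=W_i(tA).
\end{equation}
\end{prop}
\begin{proof}
Separating the positive powers of $\lambda$ from the others turns \eqref{eq} into
\begin{equation}\label{iter}
x=x_p-[(W-1)x]_{>0},\qquad y^*=x_p+[(W-1)x]_{\leq0}.
\end{equation}
On bounded sets, $(W-1)x$ and its Lipschitz constant are $O(t)$. The contraction principle gives existence and uniqueness, and hence equivariance. The implicit function theorem gives analyticity.

Put $\iota(x,y)=(y^*,x^*)$ and $T=\iota\Theta_t$, acting on arbitrary loops. Thus
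$$T(x,y)=\big((W^*)^{-1}y^*,\ x^*W^*\big).$$
The tuple $tA$ attached to this loop is $((tA)')^*$. By \eqref{stardag} and \eqref{two}, $W_i$ takes the value $W_i(tA)^*$ on that tuple. It follows that $T^2=\mathrm{id}$.

Equation \eqref{eq} says that $q=q_t(p)$ and $Tq$ have the same second component. So $\iota(q-Tq)$ has first component zero. Now
$$Tq-q=T(q)-T(Tq)=\iota(q-Tq)+O\big(|t|\,\|q-Tq\|\big).$$
Taking first components gives $q=Tq$ for small $t$. This is the first identity in \eqref{real}. It implies the second, and the third then follows from \eqref{stardag} and \eqref{two}.
\end{proof}

Both $\mu(q_t)$ and the $2$-form $q_t^*\Omega$ take values in $\lambda^{-1}\Wi_+$. Composition with $\iota$ applies $*$ to the values of the first, and $-*$ to the values of the second. By Lemma \ref{symp} and \eqref{real}, both are unchanged by this operation. Therefore
\begin{equation}\label{threeterms}
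\mu(q_t(p))=\lambda^{-1}\mu(p)+m_t(p)-\lambda\,\mu(p)^\dagger,\qquad
q_t^*\Omega=\lambda^{-1}\Omega-2\ii\,\widetilde\omega(t)+\lambda\overline\Omega,
\end{equation}
where $m_t$ is Hermitian and $\widetilde\omega(t)$ is real. At $t=0$ they are the usual real moment map and the form $\frac\ii2\partial\db|p|^2$.

\subsection{The moment map equation}\label{level}
Let $U\subset\QV$ be open and relatively compact, and let $p\in N$ lie over its closure. Let $s$ range over the Hermitian elements of $\mathrm{Lie}\,\mathbf G$ of total trace zero. The derivative of $s\mapsto m_0(e^sp)$ at $0$ has quadratic form $2|s\cdot p|^2$, which is positive definite because $\mathbf K/U(1)$ acts freely. Hence, for small $t$, there is a unique small $s=s_t(p)$ with
$$m_t(e^sp)=\nu.$$
It is analytic in $(t,p)$ and equivariant. The point $e^sp$ represents the same point of $\QV$ as $p$, and it is the representative meant in Theorem \ref{thmA}.

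Since $\mu(e^sp)=0$, the loop $Q_t(p)=q_t(e^sp)$ satisfies $\mu=\nu$ for every $\lambda$. The form $Q_t^*\Omega$ is thus invariant and horizontal for $\mathbf K$. It descends to a form
\begin{equation}\label{varpi}
\varpi(\lambda)=\lambda^{-1}\Omega-2\ii\,\omega(t)+\lambda\overline\Omega
\end{equation}
on $U$. Here we used that $\Omega$, restricted to $\mathbf GN$, is pulled back from $\QV$. The form $\omega(t)$ is analytic in $t$, and $\omega(0)=\omega_0$.

\section{The solution of Hitchin's equations}\label{sec5}

\subsection{Factorization}
A \emph{Birkhoff factor} of $\Lambda\in\GL_r(\Wi)$ is an element $G\in\GL_r(\Wi_+)$ with $\Lambda=G^*G$. We write $G_0=G(0)$.

\begin{lem}\label{birk}
A Birkhoff factor is unique up to multiplication on the left by a constant unitary matrix. Every $\Lambda=\Lambda^*$ close to $1$ has a Birkhoff factor close to $1$, which depends analytically on $\Lambda$.
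\end{lem}
\begin{proof}
If $G^*G=\widetilde G^*\widetilde G$, then $g=\widetilde GG^{-1}$ equals $(g^*)^{-1}$. So it has neither negative nor positive powers of $\lambda$. For the second statement, restrict $G\mapsto G^*G$ to those $G$ with $G_0$ Hermitian. Its derivative at $1$ is $g\mapsto g+g^*$, which is an isomorphism onto the space of self-adjoint loops.
\end{proof}

\subsection{The model at a puncture}
The loop $\Lo(z)$ is unbounded near $S$, so Lemma \ref{birk} is not enough there. We fix a leg and drop the index $i$.

\begin{lem}\label{nahm}
Let $x_j=u_j-\lambda v_j^\dagger$ and $y_j=x_j^*$ satisfy \eqref{leg}. Put $B=x_1y_1+\alpha_0$ and $F_j=\mathrm{im}(u_1\cdots u_j)$. Then $e^{-2\tau B}$ has a Birkhoff factor $g(\tau)$ for all $\tau\geq0$, such that:
\begin{enumerate}
\item $\|g(\tau)^{\pm1}\|\leq e^{C\tau}$, where $C$ depends only on the parabolic data and on a bound for $(u,v)$;
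\item $|g_0(\tau)b|=O(e^{-(\alpha_j-\epsilon)\tau})$ for all $b\in F_j$ and $\epsilon>0$;
\item $\det g_0(\tau)=e^{-\tau\Sigma}$, where $\Sigma$ is the sum of the weights on this leg.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{inj}, the group $\prod_{j\geq1}U(r_j)$ acts freely on the set of solutions $(u,v)$. This set is a level set of its hyperk\"ahler moment map, and is therefore a closed submanifold. For $0\leq j\leq l$ put
$$B_j=x_{j+1}y_{j+1}+\alpha_j=\lambda^{-1}\beta_j+a_j-\lambda\beta_j^\dagger,\qquad D_j=a_j-2\lambda\beta_j^\dagger.$$
Then $a_j$ is Hermitian and $D_j+D_j^*=2B_j$. By \eqref{leg}, $B_{j-1}x_j=x_jB_j$. Consider the differential equation
\begin{equation}\label{flow}
\dot x_j=-D_{j-1}x_j+x_jD_j=D_{j-1}^*x_j-x_jD_j^*.
\end{equation}
The first expression has no negative powers of $\lambda$, and the second has no powers greater than $1$. So \eqref{flow} is an equation for $(u,v)$. Applying $*$ to the second expression gives $\dot y_j=y_jD_{j-1}-D_jy_j$. Thus $(x,y)$ moves by an infinitesimal change of bases, and the vector field is tangent to the manifold of solutions.

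We next show that the flow is bounded. We have $\dot u_j=-a_{j-1}u_j+u_ja_j$ and $\dot v_j=v_ja_{j-1}-a_jv_j$. With $c_j=\alpha_j-\alpha_{j-1}$, the constant term of \eqref{leg} gives
$$\frac d{d\tau}\big(|u|^2+|v|^2\big)=-2\Big(\tr a_0^2-\alpha_0\tr a_0-\sum_{j\geq1}c_j\tr a_j\Big).$$
On the other hand $\sum_j\tr\big((B_{j-1}x_j-x_jB_j)y_j\big)=0$, that is,
$$\tr B_0^2-\alpha_0\tr B_0-\sum_{j\geq1}c_j\tr B_j=0.$$
Since $\CT\tr B_0^2=\tr a_0^2-2|\beta_0|^2$, we obtain
$$\frac d{d\tau}\big(|u|^2+|v|^2\big)=-4|\beta_0|^2.$$
Hence the flow stays bounded and exists for all $\tau\geq0$. The function $|\beta_0|^2$ is integrable and has bounded derivative, so $\beta_0\to0$.

Define $g(\tau)\in\GL_r(\Wi_+)$ by $\dot g=-D_0g$ and $g(0)=1$. Then (1) holds because $D_0$ is bounded. We have $B_0(\tau)=gBg^{-1}$, so the derivative of $g^*g$ is $-2g^*B_0g=-2g^*gB$. Thus $g^*g=e^{-2\tau B}$. Also $\dot g_0=-a_0g_0$ and $\tr a_0=\tr B_0=\Sigma$, which gives (3).

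At an accumulation point of the flow, $u_1v_1=\beta_0=0$. By Lemma \ref{inj} and the relations $u_{j+1}v_{j+1}=v_ju_j$, all the $v_j$ vanish there. At such a point $a_0=B_0$ is Hermitian, preserves the flag, and acts by $\alpha_j$ on $F_j/F_{j+1}$. So $\langle a_0b,b\rangle\geq\alpha_j|b|^2$ for $b\in F_j$. By compactness, the same inequality with $\alpha_j-\epsilon$ holds for all large $\tau$, on the flag at time $\tau$. That flag is $g_0(\tau)F$. Since
$$\frac d{d\tau}|g_0b|^2=-2\langle a_0g_0b,g_0b\rangle,$$
this proves (2).
\end{proof}

\subsection{The harmonic metric}
Let $(x,y)=Q_t(p)$ with $t>0$ small, and evaluate all the series of \S\ref{sec3} at $tA(\lambda)$. By \eqref{stardag} and \eqref{real},
$$\Lo=L^*L.$$
We denote by $F$ and $\Phi$ the flags and Higgs field of the representative $e^sp$.

\begin{prop}\label{harm}
The loop $\Lo(z)$ has a Birkhoff factor $G(z)$ for every $z\notin S$. The metric $h=G_0^\dagger G_0$ is an adapted solution of \eqref{hitchin} for $(\mathcal O^r,F,t\alpha,t\Phi)$. For $|\lambda|=1$, the connection $\nabla_\lambda$ is gauge equivalent on $\Pro^1\setminus S$ to $d+t\sum A_i(\lambda)\eta_i$.
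\end{prop}
\begin{proof}
Fix small discs around the points of $S$. Outside them, $\Lo=1+O(t)$ and Lemma \ref{birk} applies.

Consider the disc around $z_i$. By \eqref{real} and Lemma \ref{birk}, $W_i=w^*w$ with $w\in\GL_r(\Wi_+)$ close to $1$. On the $i$-th leg replace $x_{i1}$ by $wx_{i1}$ and $y_{i1}$ by $y_{i1}w^{-1}$. This preserves \eqref{leg}, and turns \eqref{eq} into $y=x^*$. The modified leg is therefore a flat line. Its flag is $w_0F_i$, and its matrix $B$ is $wA_iw^{-1}$.

Let $g$ be given by Lemma \ref{nahm} at time $\tau=-t\log|\xi_i|$. By \eqref{local},
$$\Lo=(gwP_i)^*(gwP_i)=(gw)^*E^*E\,(gw),\qquad E=(gw)P_i(gw)^{-1}.$$
Since $P_i=1+O(t|\xi_i|)$, part (1) of the lemma gives $E=1+O(t|\xi_i|^{1-2Ct})$. For small $t$ this is uniformly close to $1$. So $E^*E$ has a Birkhoff factor $R$ close to $1$, and $G=Rgw$ is a Birkhoff factor of $\Lo$.

By parts (2) and (3) of the lemma, the Gram matrix of \S\ref{hit} is $O(|\xi_i|^{-\epsilon})$ for all $\epsilon>0$, and its determinant is bounded above and below. Its inverse is then also $O(|\xi_i|^{-\epsilon})$ for all $\epsilon>0$. Hence $h$ is adapted.

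Normalize $G$ by requiring $G_0$ to be positive Hermitian. By Lemma \ref{birk}, it is then a smooth function on $\Pro^1\setminus S$. The multivalued function $Y=LG^{-1}$ satisfies $Y^*Y=1$. So the form
$$\theta=Y^{-1}dY=G\Big(t\sum A_i\eta_i\Big)G^{-1}-dG\,G^{-1}$$
satisfies $\theta^*=-\theta$. It takes values in $\lambda^{-1}\Wi_+$, and therefore
$$\theta=\lambda^{-1}\Psi+\theta_0+\lambda\Psi^\dagger,\qquad\Psi=G_0(t\Phi)G_0^{-1}.$$
Here $\theta_0$ is anti-Hermitian, with $(0,1)$-part $-\db G_0\,G_0^{-1}$. Conjugation by $G_0^{-1}$ thus takes $d+\theta$ to the connection $\nabla_\lambda$ of $(t\Phi,h)$. Conjugation by $G^{-1}$ takes it to $d+t\sum A_i\eta_i$, which is flat.
\end{proof}

\subsection{The K\"ahler form}
\begin{proof}[Proof of Theorem \ref{thmA}]
The iteration is \eqref{iter}. By Proposition \ref{harm} and (H1), the Higgs bundle $f_t(p)$ is stable, and (1) and (2) hold. It remains to show that $f_t^*\omega^H=t\,\omega(t)$.

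Evaluating $Q_t$ at $\lambda=1$ gives a map $\mathrm{ev}_t:U\to\QV_1$. For small $t$ it is a local diffeomorphism, because it is one for $t=0$. By definition, $\varpi(1)$ is the pull-back by $\mathrm{ev}_t$ of a holomorphic $2$-form. The monodromy of $d+t\sum A_i\eta_i$ defines a holomorphic map from $\QV_1$ to the character variety. By (H3) and Proposition \ref{harm}, $f_t^*\varpi^H(1)$ is therefore also the pull-back by $\mathrm{ev}_t$ of a holomorphic $2$-form. By \eqref{norm} and \eqref{varpi},
$$f_t^*\varpi^H(1)-t\,\varpi(1)=-2\ii\big(f_t^*\omega^H-t\,\omega(t)\big).$$
The left side has type $(2,0)$ for the complex structure pulled back by $\mathrm{ev}_t$. The right side is purely imaginary, so it also has type $(0,2)$. Hence it vanishes.
\end{proof}

\section{The Taylor expansion (motivic version)}\label{sec6}

\subsection{The coefficients}\label{coeffs}
Use the real and imaginary parts of the matrix entries as coordinates on $\MM$. We call a form on $\QV$ \emph{algebraic} if its pull-back to $N$ is the restriction of a form whose coefficients are rational functions over $\Q(\alpha)$ with no poles on $N$.

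Say that a coefficient of $W_i$, or its complex conjugate, has \emph{weight} $k$ if it belongs to a word of length $k$. In $W_i(tA)$ such a coefficient is accompanied by $t^k$. We follow these coefficients through the three steps of \S\ref{sec4}.

\begin{enumerate}
\item By \eqref{iter}, the coefficient of $t^k$ in $q_t(p)$ is a polynomial over $\Q$ in $\lambda^{\pm1}$, in the entries of $u,v,u^\dagger,v^\dagger$, and in the coefficients of the $W_i$ and their conjugates. It is homogeneous of weight $k$.
\item The coefficient of $t^k$ in $s_t(p)$ is obtained from these and from the lower coefficients by inverting the linear operator of \S\ref{level}. That operator has polynomial entries over $\Q$ and is invertible at every point of $N$.
\item The form $\omega(t)$ is $\frac\ii2\CT\,Q_t^*\Omega$.
\end{enumerate}

Hence $\omega_k$ is defined on all of $\QV$. It is a combination of algebraic forms whose coefficients are polynomials of weight $k$ in the real and imaginary parts of the coefficients of the $W_i$. For $S=\{0,1,\infty\}$ these are single-valued multiple zeta values of weight $k$, by \eqref{W12} and the shuffle product. This proves the first part of Theorem \ref{thmB}.

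The same steps make sense for series $W_i$ with coefficients in any commutative graded $\Q$-algebra $R$, provided that words of length $k$ have coefficients in $R_k$ and that \eqref{two} holds. Here $\dagger$ acts trivially on $R$. The contraction arguments become inductions on the power of $t$, and the proofs in \S\ref{sec4} are otherwise unchanged. We obtain algebraic forms with coefficients in $R_k$, and their construction commutes with homomorphisms of graded algebras.

\subsection{The motivic form}
Let $S=\{0,1,\infty\}$. We recall the following from \cite[\S\S4 and 6]{Br}. There is a group-like series $W^\mm=\sum\zeta^\mm_{\sv}(w)\,w$ with period $W$, whose coefficients span the connected graded algebra $\Ho^{\sv}$. It is a point of the image of the unipotent motivic Galois group, whose law is Ihara's:
$$F\circ G=G(e_0,Fe_1F^{-1})\,F.$$
It has the form $Z_o\circ({}^\sigma\!Z_o)^{\circ-1}$, where $\sigma$ multiplies coefficients of weight $k$ by $(-1)^k$.

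\begin{lem}
The series $W_i^\mm=W^\mm(A_0,-A_i)$, for $i=1,2$, satisfy \eqref{two}.
\end{lem}
\begin{proof}
A point $F$ of the unipotent Galois group acts on the de Rham fundamental group at $0$. It fixes $A_0$ and conjugates $A_1$ by $F(A_0,-A_1)$; see \cite[\S5]{DG}. This action commutes with $z\mapsto z/(z-1)$, since multiplying a tangential base point by $-1$ does not change the motivic fundamental group. So it conjugates $A_2$ by $F(A_0,-A_2)$. Applying it to $A_0+A_1+A_2=0$ gives the first identity.

The last formula recalled above gives $W^\mm\circ{}^\sigma W^\mm=1$. Since $W^\mm$ is group-like, ${}^\sigma W^\mm=((W^\mm)^\dagger)^{-1}$. Thus
$$(W^\mm)^\dagger\big(e_0,W^\mm e_1(W^\mm)^{-1}\big)=W^\mm.$$
As $A_0'=A_0$, this is the second identity for both values of $i$.
\end{proof}

\begin{defn}
Let $\omega_k^\mm$ be the form given by \S\ref{coeffs} for $R=\Ho^{\sv}$ and the series $W_i^\mm$.
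\end{defn}

Its period is $\omega_k$, and this completes the proof of Theorem \ref{thmB}.

\subsection{The expansion modulo products}
For $\psi$ as in \eqref{ham}, define a $\mathbf K$-invariant function on $\MM$ by evaluating $H_\psi$ on flat lines:
$$K_\psi(p)=\CT\,H_\psi\big(A(x_p,x_p^*)\big).$$
We use the same name for the function on $\QV$ obtained by restricting to $N$.

\begin{prop}\label{lin}
Let $W_i=1+\varepsilon\psi_i$, where $\varepsilon^2=0$, the $\psi_i$ are homogeneous of degree $k$, $\sum[\psi_i,A_i]=0$ and $\psi_i^\dagger=\psi_i$. Then
$$\omega(t)=\omega_0+\varepsilon t^k\,\frac\ii2\,\partial\db K_\psi.$$
\end{prop}
\begin{proof}
Absorb $t^k$ into $\varepsilon$. Let $e=\psi\,x_p=\sum e_m\lambda^m$, where $\psi$ is evaluated on the flat line and acts on the first edges of the legs. On that line $\psi^*=\psi$, so \eqref{ham} gives
$$dH_\psi=\sum\tr\big(e^*\,dx_p+e\,dx_p^*\big),\qquad\text{hence}\qquad\partial K_\psi=\sum\tr\big(e_0^\dagger\,du+e_1\,dv\big).$$
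Consider the $1$-form $\vartheta=\CT\sum\tr(y\,dx)$ on $\MM$, where $(x,y)=q_t(p)$. Then $d\vartheta=2\ii\,\widetilde\omega(t)$. If $X_\kappa$ is the vector field of $\kappa\in\mathrm{Lie}\,\mathbf K$, then $\vartheta(X_\kappa)=\tr(\kappa\,m_t)$. By \eqref{iter}, $x=x_p-\varepsilon[e]_{>0}$ and $y^*=x_p+\varepsilon[e]_{\leq0}$. Therefore
$$\vartheta=\vartheta_0+\varepsilon\sum\tr\big(e_0^\dagger\,du-v\,de_1\big)=\vartheta_0+\varepsilon\,\partial K_\psi-\varepsilon\,d\sum\tr(ve_1).$$
The last term is the differential of an invariant function. It affects neither $d\vartheta$ nor $\vartheta(X_\kappa)$.

Write $e^{s}p=p+\varepsilon V$, where $V$ is tangent to the $\mathbf G$-orbit. The pull-back of $d\vartheta$ to $N$ by this map is $d\vartheta_0+\varepsilon\,d\gamma$, where
$$\gamma=\partial K_\psi+d\vartheta_0(V,\,\cdot\,).$$
The equation $m_t(e^sp)=\nu$ reads $\partial K_\psi(X_\kappa)+V\big(\vartheta_0(X_\kappa)\big)=0$. As $\vartheta_0$ is invariant, this says that $\gamma(X_\kappa)=0$. So $\gamma$ descends to $\QV$.

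The tangent space of $\QV$, with its complex structure, is the Hermitian orthogonal complement of the $\mathbf G$-orbit in the tangent space of $\mu^{-1}(0)$. On this subspace $d\vartheta_0(V,\cdot)=0$. Hence $\gamma=\partial K_\psi$ on $\QV$, and the variation of $\omega(t)$ is $(2\ii)^{-1}d\partial K_\psi=\frac\ii2\partial\db K_\psi$.
\end{proof}

\section{Generators for $\Ho^{\sv}$ and examples}\label{sec7}

\subsection{Every derivation deforms some metric}
The following lemma is related to the computation of the centre of a necklace Lie algebra in \cite{CEG}. We give a direct proof.

\begin{lem}\label{cyc}
Let $\phi$ be a homogeneous Lie polynomial of degree $k\geq2$ in $a,b$. Let $D$ be the derivation with $Da=0$ and $Db=[\phi,b]$. If $D$ acts as zero on cyclic words, then $\phi=0$.
\end{lem}
\begin{proof}
Write $Db=\sum a^mc_{mm'}a^{m'}$, where $c_{mm'}$ is a combination of words which begin and end with $b$. Each of these words contains $b$ at least twice, because $\phi$ is a Lie polynomial of degree at least two. Take $M>k+1$ and $M'>M+2k+2$. The image of the cyclic word $a^{M'}ba^Mb$ is
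$$\sum a^{M'+m}\,c_{mm'}\,a^{M+m'}\,b+\sum a^{M'+m'}\,b\,a^{M+m}\,c_{mm'}.$$
In every cyclic word which occurs, the longest and second longest runs of $a$ are uniquely determined. In the first sum, the segment leading from the longest to the second longest run contains $b$ at least twice. In the second sum it is $b$ itself. So there is no cancellation, and $Db=0$. The centralizer of $b$ in the free Lie algebra is spanned by $b$, whence $\phi=0$.
\end{proof}

\begin{prop}\label{faith}
Let $n=2$, and let $\psi_1,\psi_2$ be Lie polynomials of degree $k\geq2$ as in Proposition \ref{lin}. If $\partial\db K_\psi=0$ on $\QV$ for all ranks and all generic rational weights, then $\psi=0$.
\end{prop}
\begin{proof}
The locus $v=0$ is a complex submanifold $\QV_0$ of $\QV$. On it, the matrices $A_i=u_{i1}u_{i1}^\dagger+\alpha_{i0}$ are Hermitian and independent of $\lambda$. Solving \eqref{leg} by successive square roots identifies $\QV_0$ with the set of Hermitian triples which have the prescribed spectra and sum zero, modulo $U(r)$. In particular $\QV_0$ is compact. So the pluriharmonic function $K_\psi=H_\psi(A_1,A_2)$ is locally constant on it.

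The $\psi_i$ are sums of commutators, so $H_\psi$ does not change when scalars are added to $A_1$ and $A_2$. We may therefore ignore the normalization $\alpha_{10}=\alpha_{20}=0$.

Let $f$ be the real or imaginary part of the trace of a word. Its Hamiltonian flow, for the Kirillov bracket on pairs of Hermitian matrices, preserves the spectra of $A_1$, $A_2$ and $A_1+A_2$. Hence $\{f,H_\psi\}=0$ at every pair for which these spectra are simple, rational and generic.

Such pairs are dense. Indeed, consider an irreducible pair with simple spectra. A linear relation between the differentials of the eigenvalues gives a matrix which commutes with $A_1$ and $A_2$, and so is scalar. The map to the three spectra is thus a submersion there onto the hyperplane of total trace zero.

It follows that $\{f,H_\psi\}=0$ on all Hermitian pairs. By \eqref{ham}, the derivation $A_i\mapsto[\psi_i,A_i]$ kills the trace of every word. This is a polynomial identity, so it holds for all complex matrices of all sizes. The derivation therefore kills all cyclic words. Subtracting the inner derivation $\mathrm{ad}\,\psi_1$ and applying Lemma \ref{cyc}, we get $\psi_1=\psi_2$. This Lie polynomial then commutes with $A_1+A_2$, so it is zero.
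\end{proof}

\subsection{Generators}
\begin{proof}[Proof of Theorem \ref{thmC}]
Let $R=\Ho^{\sv}\otimes\mathbf k$. We have $R_0=\mathbf k$ and $R_1=0$. It suffices to show that, for $k\geq2$, the values of $\omega_k^\mm$ span $R_k$ modulo products. Let $\chi:R_k\to\mathbf k$ be a linear form which vanishes on products and on all these values. We must show that $\chi=0$.

The form $\chi$ defines a homomorphism $R\to\mathbf k[\varepsilon]/(\varepsilon^2)$ of graded algebras, with $\varepsilon$ in degree $k$. It sends $W_i^\mm$ to a series $1+\varepsilon\psi_i$. The $\psi_i$ are Lie polynomials because $W^\mm$ is group-like, and they satisfy the hypotheses of Proposition \ref{lin} by \eqref{two}. Hence
$$\chi(\omega_k^\mm)=\frac\ii2\,\partial\db K_\psi.$$
By assumption this form vanishes on all pairs of tangent vectors defined over $\mathbf k$. For rational weights such pairs are dense, since $\mathbf k$ is real closed. So the form is zero, and $\psi=0$ by Proposition \ref{faith}. Thus $\chi$ kills every coefficient of $W^\mm$ of weight $k$, and these span $R_k$.

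The last statement of the theorem follows by applying the period map.
\end{proof}

\subsection{Examples}
By \cite[\S7]{Br}, $\Ho^{\sv}$ vanishes in weights $1$, $2$ and $4$. Up to weight $10$ it is generated by odd zeta values. So for three punctures, in every rank, only the following numbers can occur:
$$
\begin{array}{c|ccccccc}
k&3&5&6&7&8&9&10\\ \hline
\omega_k&\zeta(3)&\zeta(5)&\zeta(3)^2&\zeta(7)&\zeta(3)\zeta(5)&\zeta(9),\ \zeta(3)^3&\zeta(3)\zeta(7),\ \zeta(5)^2
\end{array}
$$
In order $11$ the generator $\zeta^\mm_{\sv}(3,5,3)$ does occur, by Theorem \ref{thmC}.

\subsubsection{The first correction}
Put $C=[A_1,A_2]$. By \eqref{Wlow} and \eqref{W12}, the parts of degree three of $W_1$ and $W_2$ are
$$\psi_1=2\zeta(3)[A_2,C],\qquad\psi_2=-2\zeta(3)[A_1,C].$$
Thus $H_\psi=\zeta(3)\tr C^2$, and Proposition \ref{lin} gives \eqref{zeta3}.

For general $S$, take $z_0=\infty$, $\xi_0=1/z$ and $\xi_i=z-z_i$. The linear part of $W_i$ is $\sum_{j\neq i}\log|z_i-z_j|^2A_j$, and in the same way
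$$\omega_1=\frac\ii2\sum_{1\leq i<j\leq n}\log|z_i-z_j|^2\ \partial\db\,\CT\tr(A_iA_j).$$

\subsubsection{Gravitational instantons}
For three punctures, $r=3$ and complete flags, $\QV$ is Kronheimer's ALE space of type $E_6$ \cite{Kr1}. On pairs of $3\times3$ matrices, $\tr C^2$ is algebraically independent of the traces of the words of length at most three \cite{Te}. So it is not constant on $\QV_0$, for general weights with $\QV_0$ non-empty. In that case the term in $\zeta(3)$ in \eqref{zeta3} is non-zero.

For $r=6$ and multiplicities $(1,1,1,1,1,1)$, $(2,2,2)$, $(3,3)$, the space $\QV$ has type $E_8$. The ring of functions on $\QV_1$, filtered by the degree in $(x,y)$, has as associated graded ring the invariants of the binary icosahedral group \cite{CH}. That group has no non-constant invariant of degree less than $12$. Since $\tr C^2$ has degree $8$, it is constant on $\QV_1$, and $\omega_3=0$. In this case Hitchin's metric agrees with Kronheimer's up to order $t^5$, where the coefficient is $\zeta(5)$ times an algebraic form.

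\end{document}
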